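\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tbD}{\widetilde{\mathbf{D}}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}

\title{\bf Learning Posted Prices for a Unit-Demand Buyer:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

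\begin{document}
\maketitle

\begin{abstract}
Teng and Wang showed that $\tilde\Theta(n/\eps^2)$ samples are necessary and sufficient to learn $\eps$-optimal item prices for a unit-demand buyer with $n$ independent values in $[0,1]$. We give a short proof of this theorem, which also removes its logarithmic factors. The upper bound comes from differentiating the revenue along a path from the true marginals to the empirical ones. The lower bound comes from an instance in which $2^n$ price vectors earn exactly the same revenue. The lemma behind the upper bound also gives a short proof of their $\tilde O(n^2/\eps^3)$ bound for pricing queries.
\end{abstract}

\section{Introduction}

Item pricing is the most familiar way to sell several goods. A seller attaches a price $p_i$ to each of $n$ items, and a unit-demand buyer with values $\bv\in[0,1]^n$ takes an item of largest utility $v_i-p_i$, or leaves if all utilities are negative. When $\bv$ comes from a product distribution $\bD=D_1\times\cdots\times D_n$, the best prices earn a constant fraction of the revenue of the best mechanism \cite{CHK07}.

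A seller who does not know $\bD$ has to learn the prices from data. With \emph{sample access} \cite{CR14}, the seller sees independent draws from $\bD$. With \emph{pricing query access} \cite{PSTW23,TW25}, the seller names an item $i$ and a price $t$, and sees only $\one[v_i\ge t]$ for a fresh draw $v_i\sim D_i$. Teng and Wang \cite{TW25} determined the number of samples needed up to logarithmic factors, and bounded the number of queries. This paper gives simpler proofs of these two results.

\subsection{Our Results}

Call a price vector \emph{$\eps$-optimal} if its expected revenue is within $\eps$ of that of the best item pricing. Our main result is Theorem 1.1 of \cite{TW25} in a sharp form.

\begin{Theorem}\label{thm:main-sample}
For all $n\ge1$ and $0<\eps\le10^{-3}$, the sample complexity of learning $\eps$-optimal prices with probability $2/3$, over product distributions on $[0,1]^n$, is $\Theta(n/\eps^2)$. For success probability $1-\delta$, it suffices to take $O\big((n+\log(1/\delta))/\eps^2\big)$ samples.
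\end{Theorem}

The upper bound in \cite{TW25} is $n/\eps^2$ times more than four powers of $\log(n/(\eps\delta))$. We also recover their Theorem 1.2, with three logarithmic factors in place of nine.

\begin{Theorem}\label{thm:main-query}
For every product distribution on $[0,1]^n$, $\eps$-optimal prices can be learned with probability $1-\delta$ from $O\big(n^2\eps^{-3}\log^3(2n/(\eps\delta))\big)$ pricing queries.
\end{Theorem}

As in \cite{TW25}, both learners run in polynomial time for fixed $\eps$. We do not treat the ex-ante relaxation studied there, nor the conjecture that Theorem~\ref{thm:main-query} is tight.

\subsection{Technical Overview}

\paragraph{Sample Complexity Upper Bound}
The proof in \cite{TW25} builds an auxiliary dominated distribution, imports a total variation bound for it from \cite{GHTZ21}, and converts between several forms of CDF error. It then proves an approximate revenue monotonicity by integration by parts and a truncation argument. We replace these steps by one derivative. Move all marginals at the same speed from the truth to the estimate. Once the other values are fixed, the payment is a step function of $v_i$. So a relative error $\lambda$ in the tail of item $i$ contributes to the derivative at most $\lambda$ times the probability that item $i$ is bought. These probabilities sum to at most one, and hence the $n$ relative errors together cost only $\lambda$.

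\paragraph{Sample Complexity Lower Bound}
Like \cite{TW25}, we use items with three possible values, each nonzero with probability $\Theta(1/n)$. Their proof locates the optimal fraction of cheap items asymptotically in $n$, groups the items into pairs, and exchanges prices within a pair. We choose the middle value so that \emph{every} set of cheap items earns exactly the same revenue. After a perturbation, the right price for each item is decided by the sign of its own perturbation. No optimization, pairing or asymptotics remain, and the proof works for every $n$.

\paragraph{Query Complexity Upper Bound}
We keep the plan of \cite{TW25}, which rounds the values and then learns each tail to small relative error by binary search. The lemma used for samples turns this into a revenue guarantee, so no second monotonicity argument is needed. We also fix the target levels of the searches in advance, which makes the count of queries immediate.

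\subsection{Discussion on Other Routes to the Upper Bound}

We know of no proof of both halves of the $\tilde\Theta(n/\eps^2)$ bound other than the one in \cite{TW25}. If one allows a logarithm and drops the running time, however, the upper half follows from earlier work, even for correlated values. Balcan, Sandholm and Vitercik \cite{BSV} bound the pseudo-dimension of unit-demand pricing by $O(n\log n)$, using hyperplane arrangements. More directly, one can combine Nisan's rounding argument with a union bound over a grid of price vectors, in the manner of \cite{BBHM05,CHK07}. For that statement the grid argument is shorter than Section~\ref{sec:upper}, and we record it in Remark~\ref{rem:grid}. Together with Section~\ref{sec:lower}, it is the shortest proof we know of the bare $\tilde\Theta$ bound.

Both routes optimize over the joint empirical distribution, which is not a product, so the known approximation schemes do not apply to it. They need a further argument to reach the efficient learner of \cite[Theorem 3.1]{TW25}, and they do not address queries. Section~\ref{sec:upper} gives the efficient learner directly, with no discretization, no dimension bound and no logarithm.

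\subsection{Related Work}

\paragraph{Sample complexity}
Morgenstern and Roughgarden \cite{MR16} bounded the pseudo-dimension of item pricing for general valuations. Optimizing over the product of the empirical marginals is studied in \cite{CD17,GHTZ21}, and our sample learner is the one in \cite{TW25}.

\paragraph{Revenue stability}
Cai and Daskalakis \cite{CD17} compare two product distributions one coordinate at a time, and lose $n$ times the Kolmogorov distance between the marginals. Our Lemma~\ref{lma:stable} can be seen as a relative-error version of their argument. Its hypothesis is essentially the closeness condition that Teng and Wang use for queries \cite[Section 4.2]{TW25}, and it sharpens their Lemma 4.3. Revenue Lipschitzness for single-parameter auctions is studied in \cite{CHMY23}.

\paragraph{Pricing queries}
Paes Leme, Sivan, Teng and Worah \cite{PSTW23} study the query complexity of pricing a single item, and \cite{TWZ26} treats multiplicative guarantees. Perturbing an equal-revenue distribution is a standard way to prove lower bounds in this area, and \cite{TW25} uses it for the ex-ante problem. The new point in Section~\ref{sec:lower} is that exact indifference is possible even when the items compete for one buyer.

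\paragraph{Probabilistic tools}
The derivative in Lemma~\ref{lma:stable} is the one behind the Margulis--Russo formula. The martingale in Lemma~\ref{lma:tail} is taken from Reeve's proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality \cite{Ree24}; we also use it with a negative parameter. The last step of the lower bound is Assouad's method, as presented in \cite[Chapter 2]{Tsy09}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and states the standard facts we use. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main-sample}. Section~\ref{sec:query} proves Theorem~\ref{thm:main-query}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

As in \cite{TW25}, the buyer breaks ties toward the higher price and buys when her best utility is zero. Remaining ties go to the lower index. Lowering a price from above $1$ to $1$ never reduces her payment, so we take $\bp\in[0,1]^n$. We write $\rev_{\bD}(\bp)$ for the expected payment and $\rev^*_{\bD}=\sup_{\bp}\rev_{\bD}(\bp)$. The \emph{tail} of a distribution $D$ on $[0,1]$ is $Q_D(t)=\pr_{X\sim D}[X\ge t]$. Throughout, $\eps,\delta\in(0,1)$.

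\subsection{Computational Complexity}

The following result is needed only for the running times.

\begin{Theorem}[{\cite[Theorem 1]{CD15}}]\label{thm:ptas}
Given an explicit, finitely supported product distribution on $[0,1]^n$, one can compute $\eps$-optimal prices in time polynomial in $n^{\mathrm{poly}(1/\eps)}$ and the input size.
\end{Theorem}

\subsection{Distribution Distance Metrics}

For the upper bounds we measure the additive error that is left after allowing a relative error $\lambda>0$:
\[
d_\lambda(D,E):=\sup_{t\in\mathbb R}\Big(|Q_D(t)-Q_E(t)|-\lambda\min\{Q_D(t),Q_E(t)\}\Big)\ \in[0,1].
\]
An open ray is an increasing union of closed rays. Hence for every ray $T=[t,\infty)$ or $T=(t,\infty)$,
\begin{equation}\label{eq:ray}
|D(T)-E(T)|\le\lambda\min\{D(T),E(T)\}+d_\lambda(D,E).
\end{equation}

For the lower bound, let $P$ and $P'$ have finite support. A test that sees $N$ draws from one of them, chosen by a fair coin, errs with probability at least $(1-\tau)/2$. Here $\tau$ is the total variation distance between the two $N$-fold products. The usual Hellinger estimates \cite[Section 2.4]{Tsy09} give
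\begin{equation}\label{eq:test}
\tau^2\le N\sum_\omega\Big(\sqrt{P(\omega)}-\sqrt{P'(\omega)}\Big)^2\le N\sum_\omega\frac{(P(\omega)-P'(\omega))^2}{P(\omega)+P'(\omega)}.
\end{equation}

\subsection{Concentration Inequalities}

We use Doob's maximal inequality: a nonnegative martingale $W$ of mean one, indexed by a countable set of reals, satisfies $\pr[\sup_tW(t)>w]\le1/w$ for all $w>0$.

\section{Log-Free $n/\eps^2$ Upper Bound for Sample Complexity}\label{sec:upper}

Given $N$ samples, let $E_i$ be the empirical distribution of their $i$th coordinates, and let $\bE=E_1\times\cdots\times E_n$. The learner outputs any prices that are $\eps/3$-optimal for $\bE$, for instance those of Theorem~\ref{thm:ptas}.

\begin{Theorem}\label{thm:upper}
If $N\ge144\,(n\ln3+\ln(1/\delta))/\eps^2$, then with probability at least $1-\delta$ we have $|\rev_{\bD}(\bp)-\rev_{\bE}(\bp)|\le\eps/3$ for all $\bp$. In that case the output is $\eps$-optimal for $\bD$.
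\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

The proof has two steps, whose lemmas are proved in the next two subsections.

\medskip\noindent\textbf{Step 1: Relative errors do not accumulate over the items.}

\begin{Lemma}\label{lma:stable}
For any product distributions $\bD,\bE$ on $[0,1]^n$, any prices $\bp$ and any $\lambda>0$,
\[
|\rev_{\bD}(\bp)-\rev_{\bE}(\bp)|\le\lambda+\sum_{i=1}^nd_\lambda(D_i,E_i).
\]
\end{Lemma}

\noindent\textbf{Step 2: The additive error of one item has an exponential tail.}

\begin{Lemma}\label{lma:tail}
Let $E$ be the empirical distribution of $N$ independent draws from $D$. For $\lambda\in(0,1]$ and $z>0$, we have $\pr[d_\lambda(D,E)>z]\le2e^{-N\lambda z/2}$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\lambda=\eps/6$ and $Z_i=d_\lambda(D_i,E_i)$. Lemma~\ref{lma:tail} gives $\E[e^{N\lambda Z_i/4}]\le1+\int_1^\infty2u^{-2}\,du=3$. The $Z_i$ are independent, so by Markov's inequality
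\[
\pr\Big[\sum_iZ_i>\lambda\Big]\le3^ne^{-N\lambda^2/4}\le\delta.
\]
Outside this event, Lemma~\ref{lma:stable} bounds the error at every $\bp$ by $2\lambda=\eps/3$. Prices that are $\eps/3$-optimal for $\bE$ then lose at most $3\cdot\eps/3$ on $\bD$.
\end{proof}

\subsection{Revenue is Stable: Proof of Lemma~\ref{lma:stable}}

For $s\in[0,1]$, let $M_i=(1-s)D_i+sE_i$, let $\bM=M_1\times\cdots\times M_n$, and put $g(s)=\rev_{\bM}(\bp)$. An expectation under a product measure is linear in each factor. So $g$ is a polynomial, and
\[
g'(s)=\sum_{i=1}^n\big(\rev_{E_i\times\bM_{-i}}(\bp)-\rev_{D_i\times\bM_{-i}}(\bp)\big).
\]
Fix $i$ and the other values $\bv_{-i}$. The buyer takes item $i$ exactly when $v_i$ lies in some ray $T$. Otherwise she pays an amount $c\in[0,1]$ that does not depend on $v_i$. Given $\bv_{-i}$, the $i$th summand is therefore $(p_i-c)(E_i(T)-D_i(T))$. By \eqref{eq:ray}, its absolute value is at most
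\[
\lambda\min\{D_i(T),E_i(T)\}+d_\lambda(D_i,E_i)\le\lambda M_i(T)+d_\lambda(D_i,E_i).
\]
The average of $M_i(T)$ over $\bv_{-i}\sim\bM_{-i}$ is the probability that a buyer drawn from $\bM$ takes item $i$. She takes at most one item, so these probabilities sum to at most one. Thus $|g'(s)|\le\lambda+\sum_id_\lambda(D_i,E_i)$, and we integrate over $s\in[0,1]$. \qed

\subsection{Proof of Lemma~\ref{lma:tail}}

Let $X_1,\dots,X_N$ be the draws, and write $q=Q_D$ and $\hat q=Q_E$. We may assume $z<1$. Tails are left-continuous, so only rational $t$ matter. We may also assume $q(t)>0$, since otherwise $\hat q(t)=0$ almost surely. Fix $\xi>-1$. For those $t$ with $q(t)+\xi>0$, define
\[
W(t)=\prod_{k=1}^N\frac{1+\xi\,\one[X_k\ge t]/q(t)}{1+\xi}.
\]
As $t$ increases, each $\one[X_k\ge t]/q(t)$ is a martingale of mean one. By independence, so is the positive process $W$. From $u/(1+u)\le\ln(1+u)\le u$ for $u>-1$, we get
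\[
\ln W(t)=N\hat q(t)\ln\Big(1+\frac{\xi}{q(t)}\Big)-N\ln(1+\xi)\ \ge\ N\xi\Big(\frac{\hat q(t)}{q(t)+\xi}-1\Big).
\]
If $d_\lambda(D,E)>z$, then some $t$ has $\hat q(t)>(1+\lambda)q(t)+z$ or $q(t)>(1+\lambda)\hat q(t)+z$. Take $\xi=z/(1+\lambda)$ for the first event and $\xi=-z$ for the second. In each case the right-hand side above exceeds $N\lambda z/(1+\lambda)\ge N\lambda z/2$. By Doob's inequality, each event has probability at most $e^{-N\lambda z/2}$. \qed

\section{Matching $n/\eps^2$ Lower Bound for Sample Complexity}\label{sec:lower}

The \emph{loss} of prices $\bp$ is $\rev^*_{\bD}-\rev_{\bD}(\bp)$. We bound it both in expectation, as \cite{TW25} does, and in probability.

\begin{Theorem}\label{thm:lower}
Let $n\ge1$ and $\eps\le10^{-3}$, and consider a randomized learner that takes $N\le n/(2\cdot10^7\eps^2)$ samples. On some product distribution its expected loss is at least $10\eps$. On some product distribution its loss exceeds $\eps$ with probability at least $3/8$.
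\end{Theorem}

\paragraph{The hard instance.}
Put
\[
\beta=\frac1{4n},\qquad x=1-\beta,\qquad a=\frac1{1+x^n},\qquad\eta=\frac{240\eps}{n}\le\beta.
\]
The value $a$ is chosen so that $ax^n=1-a$. Since $x^n\ge3/4$, we have $1-a\ge3/7$.

\begin{Definition}
For $\sigma\in\{-1,1\}^n$, the distribution $\bG^\sigma$ draws the values independently as follows. With probability $\beta$, item $i$ has value $1$. Given that it does not, it has value $a$ with probability $\beta+\sigma_i\eta$, and value $0$ with the remaining probability $y_i:=x-\sigma_i\eta$.
\end{Definition}

Call $S(\bp)=\{i:p_i\le a\}$ the set of \emph{cheap} items. The first lemma computes the revenue exactly. If $\eta$ were zero, the result would not depend on $S$.

\begin{Lemma}\label{lma:formula}
If $S=S(\bp)$, then
\[
\rev_{\bG^\sigma}(\bp)\le R(S):=a-(1-a)x^n+(1-a)\Big(x^{|S|}-\prod_{j\in S}y_j\Big).
\]
Equality holds when the prices are $a$ on $S$ and $1$ elsewhere.
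\end{Lemma}

\begin{proof}
Consider three events $A\supseteq B\supseteq C$. In $A$, no cheap item has value $1$. In $B$, no item has value $1$. In $C$, no item has value $1$ and all cheap items have value $0$. Their probabilities are $x^{|S|}$, $x^n$ and $x^n\prod_{j\in S}y_j$.

Outside $A$, some cheap item gives utility at least $1-a$, which beats every item that is not cheap. So the payment there is at most $a$. It is at most $1$ on $A\setminus B$, at most $a$ on $B\setminus C$, and $0$ on $C$. All four bounds are attained by prices $a$ on $S$ and $1$ elsewhere; on $A\setminus B$ this uses the tie-breaking rule. The revenue is thus at most
\[
a\,(1-\pr[C])+(1-a)(\pr[A]-\pr[B]),
\]
with equality for those prices. This equals $R(S)$ because $ax^n=1-a$.
\end{proof}

Let $S^\sigma=\{i:\sigma_i=1\}$. The second lemma charges for every item on which the learner disagrees with this set.

\begin{Lemma}\label{lma:mistake}
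The loss of any prices $\bp$ on $\bG^\sigma$ is at least $\frac{\eta}{10}\,|S(\bp)\,\triangle\,S^\sigma|$.
\end{Lemma}

\begin{proof}
Take any set $S$ and any $i\notin S$, and write $X=x^{|S|}$ and $Y=\prod_{j\in S}y_j$. Then
\[
\frac{R(S\cup\{i\})-R(S)}{1-a}=(1-y_i)Y-(1-x)X=\sigma_i\eta Y+\beta(Y-X).
\]
Here $Y\ge1-n(\beta+\eta)\ge1/2$ and $\beta|Y-X|\le\beta n\eta=\eta/4$. So adding $i$ changes $R$ in the direction of $\sigma_i$, by at least $\frac37\cdot\frac\eta4\ge\frac\eta{10}$. Turn $S(\bp)$ into $S^\sigma$ one item at a time. Each step raises $R$ by at least $\eta/10$, and Lemma~\ref{lma:formula} gives $\rev_{\bG^\sigma}(\bp)\le R(S(\bp))$ and $R(S^\sigma)\le\rev^*_{\bG^\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw $\sigma$ uniformly, let $\bp$ be the learner's output, and put $H=|S(\bp)\,\triangle\,S^\sigma|/n$. Fix $i$. The learner's coins and the samples of the other items are independent of $\sigma_i$ and the samples of item $i$. So the decision whether $i\in S(\bp)$ is a test between the two possible distributions of that item. For these, \eqref{eq:test} gives
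\[
\tau^2\le N(2x\eta)^2\Big(\frac1{2x\beta}+\frac1{2x^2}\Big)=8nN\eta^2\le\frac1{36}.
\]
Each decision is therefore wrong with probability at least $5/12$, and $\E[H]\ge5/12$.

By Lemma~\ref{lma:mistake} the loss is at least $24\eps H$, so its expectation is at least $10\eps$. A loss of at most $\eps$ forces $H\le1/24$, and always $H\le1$. Hence $\pr[\text{loss}>\eps]\ge\frac5{12}-\frac1{24}=\frac38$. Both bounds are averages over $\sigma$, so each holds for some fixed $\sigma$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main-sample}.

\section{$n^2/\eps^3$ Upper Bound for Query Complexity}\label{sec:query}

Put $\lambda=1/\lceil17/\eps\rceil$ and $h=\lambda^2$. The \emph{grid} is $\{0,h,2h,\dots,1\}$. Let $\tD$ denote the distribution of a draw from $D$ rounded down to the grid, and let $\tbD=\tD_1\times\cdots\times\tD_n$.

\subsection{Proof of Theorem~\ref{thm:main-query}}

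We need two lemmas. The first is Nisan's rounding argument \cite{BBHM05,CHK07}, whose proof we include.

\begin{Lemma}\label{lma:nisan}
Let $\bv,\bw\in\mathbb R^n$, and suppose the differences $w_k-v_k$ all lie in $[0,h]$ or all lie in $[-h,0]$. However ties are broken, buyer $\bw$ pays at prices $(1-\lambda)\bp$ at least what buyer $\bv$ pays at prices $\bp$, minus $2\lambda$.
\end{Lemma}

\begin{proof}
Treat leaving as an item $0$ with $v_0=w_0=p_0=0$. Say $\bv$ chooses $i$ and $\bw$ chooses $j$. Adding $v_i-p_i\ge v_j-p_j$ to $w_j-(1-\lambda)p_j\ge w_i-(1-\lambda)p_i$ gives
\[
\lambda(p_j-p_i)\ge(w_i-v_i)-(w_j-v_j)\ge-\lambda^2.
\]
Hence $(1-\lambda)p_j\ge p_j-\lambda\ge p_i-2\lambda$.
\end{proof}

The second lemma learns a single item.

\begin{Lemma}\label{lma:single}
With $O\big(n\lambda^{-3}\log^3(n/(\lambda\delta))\big)$ pricing queries to a distribution $D$ on $[0,1]$, one can compute a distribution $E$ on the grid such that $d_{3\lambda}(\tD,E)\le3\lambda/n$ with probability at least $1-\delta/n$.
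\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main-query}]
Apply Lemma~\ref{lma:single} to each item, and let $\bE$ be the product of the results. Compute prices $\bp$ that are $\lambda$-optimal for $\bE$, and output $(1-\lambda)\bp$. With probability at least $1-\delta$ all $n$ calls succeed. Lemma~\ref{lma:stable} then gives $|\rev_{\tbD}-\rev_{\bE}|\le6\lambda$ at all prices, so $\bp$ is $13\lambda$-optimal for $\tbD$. Using Lemma~\ref{lma:nisan} once in each direction,
\[
\rev_{\bD}((1-\lambda)\bp)\ge\rev_{\tbD}(\bp)-2\lambda\ge\rev^*_{\tbD}-15\lambda\ge\rev^*_{\bD}-17\lambda\ge\rev^*_{\bD}-\eps.\qedhere
\]
\end{proof}

\begin{Remark}[The grid argument for samples]\label{rem:grid}
Round the prices $(1-\lambda)\bp$ down to the grid. This changes the utilities as if each value rose by less than $h$, and it lowers each price by less than $h$. By Lemma~\ref{lma:nisan}, some grid vector is therefore $3\lambda$-optimal. There are $(1/h+1)^n$ grid vectors. By Hoeffding's inequality and a union bound, $O((n\log(1/\lambda)+\log(1/\delta))/\lambda^2)$ samples estimate all their revenues within $\lambda$, with probability $1-\delta$. The grid vector with the best estimate is then $5\lambda$-optimal.
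\end{Remark}

\subsection{Proof of Lemma~\ref{lma:single}}

Write $q=Q_D$, which agrees with $Q_{\tD}$ on the grid. We measure probabilities on the scale
\[
\phi(u)=\log_{1+\lambda}(1+nu).
\]
Then $|\phi(u)-\phi(u')|\le1$ is equivalent to $|u-u'|\le\lambda\min\{u,u'\}+\lambda/n$. Since $(1+\lambda)^2\le1+3\lambda$, the bound $|\phi(u)-\phi(u')|\le2$ implies the same inequality with $3\lambda$ in place of $\lambda$. It therefore suffices to achieve $|\phi(q(t))-\phi(Q_E(t))|\le2$ at every positive grid point $t$.

\paragraph{The estimates.}
For each positive grid point $t$, let $\hat q(t)$ be the fraction of positive answers among $L=\lceil2n\lambda^{-2}\ln(2n/(h\delta))\rceil$ queries at price $t$. The algorithm makes these queries only when it first needs $\hat q(t)$, but for the analysis we draw all answers in advance. Set $\hat q(0)=1$ and $\hat q(1+h)=0$, which are exact. Each $\hat q(t)$ is distributed as an empirical tail at $t$. Apply Lemma~\ref{lma:tail} with $z=\lambda/n$, and take a union bound over the $1/h$ points. With probability at least $1-\delta/n$,
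\begin{equation}\label{eq:estimates}
|\phi(\hat q(t))-\phi(q(t))|\le1\qquad\text{for all }t\in\{0,h,\dots,1+h\}.
\end{equation}

\paragraph{The algorithm.}
Let $K=\lfloor\phi(1)\rfloor$. For each $k=1,\dots,K$, run a binary search between $0$ and $1+h$. It keeps $\phi(\hat q)\ge k$ at its left end and $\phi(\hat q)<k$ at its right end, which does not require $\hat q$ to be monotone. It stops at a grid point $t_k$ with
\[
\phi(\hat q(t_k))\ge k>\phi(\hat q(t_k+h)).
\]
For a positive grid point $t$, let $\kappa(t)$ be the largest $k$ with $t_k\ge t$, or $0$ if there is none. As $\kappa$ is nonincreasing and lies in $[0,\phi(1)]$, the equation $\phi(Q_E(t))=\kappa(t)$ defines a distribution $E$ on the grid. There are $K=O(\lambda^{-1}\log(2n))$ searches, and each uses $O(L\log(1/\lambda))$ queries. This is within the stated bound.

\paragraph{The accuracy.}
Assume \eqref{eq:estimates}, fix a positive grid point $t$, and let $k=\kappa(t)$. If $k\ge1$, then $t\le t_k$, so $\phi(q(t))\ge\phi(q(t_k))\ge k-1$. If $k<K$, then $t\ge t_{k+1}+h$, so $\phi(q(t))\le\phi(q(t_{k+1}+h))<k+2$. The lower bound is trivial for $k=0$, and the upper bound is trivial for $k=K$. Thus $|\phi(q(t))-\kappa(t)|\le2$. \qed

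\end{document}
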